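\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.25in,centering]{geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Hypothesis}[Lemma]{Hypothesis}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmd}{\,\mathrm{d}}

\begin{document}

\title{Conjugate points and the stability of fronts via quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unstable eigenvalues of a wave in a gradient reaction-diffusion system can be counted by counting conjugate points. Beck and Jaquette proved an explicit criterion that tells when this count may be stopped, and used it, with validated numerics, to show that three coupled bistable equations have standing fronts with zero, one and two unstable eigenvalues. We give short proofs of both results. The stopping criterion follows, under weaker hypotheses, from the sign of a single quadratic form. The theorem on fronts is proved without a computer, on an explicit range of parameters that contains theirs and for any number of equations coupled along a tree. The number of unstable eigenvalues is the number of positive coupling coefficients.
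\end{abstract}

\section{Introduction}

The first question about the stability of a front or pulse is whether the linearization about it has spectrum in the right half plane. The essential spectrum can be read off from the end states, so the work lies in counting eigenvalues \cite{KP}. For one reaction-diffusion equation, Sturm's theory gives one positive eigenvalue for each zero of the derivative of the wave. For systems with a gradient nonlinearity, zeros are replaced by conjugate points \cite{BCJ}. Beck and Jaquette \cite{BJ} turned this fact into a method of computer-assisted proof. Our purpose is to simplify the proofs of their two principal results.

The operators in question are
\begin{equation}\label{E:L}
\cL u = Du_{xx}+\cM(x)u,\qquad u\in\R^n,\qquad x\in\R,
\end{equation}
where $D$ is diagonal with entries between $d_{min}>0$ and $d_{max}$.

\begin{Hypothesis}\label{H}
The matrix $\cM(x)$ is real, symmetric and continuous in $x$. There are negative definite matrices $\cM_\pm$ and constants $C_M,\eta_M>0$ such that $\|\cM(x)-\cM_\pm\|\le C_Me^{-\eta_M|x|}$ for $\pm x\ge0$.
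\end{Hypothesis}

In \cite{BJ} it is also assumed that $\cM_\pm$ have distinct eigenvalues and that zero is a simple eigenvalue of $\cL$. We will need neither assumption.

Let $\cE$ be the space of solutions of $\cL u=0$ with $(u,u')\to0$ as $x\to-\infty$, and put
\[
\mathbb{E}^u_-(x)=\{(u(x),Du'(x)):u\in\cE\},\qquad \cD=\{0\}\times\R^n .
\]
A point $x$ is \emph{conjugate} if $\mathbb{E}^u_-(x)\cap\cD\ne\{0\}$, that is, if some nonzero $u\in\cE$ vanishes at $x$.

A computation can locate conjugate points only on a bounded interval. The main theoretical result of Beck and Jaquette, \cite[Theorem 2]{BJ}, is an explicit inequality which guarantees that there are none in $[L_+,\infty)$. The difficulty is that $\cE$ contains both a solution that decays at $+\infty$ and solutions that grow there at different rates. Their proof compares the orthogonal projections onto two moving hyperplanes, using Neumann series and a term-by-term estimate. The later treatment of the Swift--Hohenberg equation in \cite{BJP} follows a similar plan. We use the quadratic form $\langle u(x),Du'(x)\rangle$ instead. It is negative on decaying solutions and positive on growing ones, and these two signs alone exclude a conjugate point. No projections have to be compared.

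The second result, \cite[Theorem 5]{BJ}, is that a system of three bistable equations has fronts with $0$, $1$, $1$ and $2$ positive eigenvalues at four choices of the coupling coefficients. Its proof requires validated enclosures of invariant manifolds, of a connecting orbit and of the path $\mathbb{E}^u_-(x)$. We obtain the front by minimizing an energy, and we count eigenvalues by splitting each perturbation into translations of the separate components and a remainder that vanishes at the origin. Every constant can be checked by hand. We know of no earlier proof of this result that avoids the computer.

The tools are classical. The form $\langle u,Du'\rangle$ and Jacobi's substitution (Lemma~\ref{L:jacobi}) come from the theory of disconjugacy \cite[Ch.~XI]{Hartman}, and indefinite forms are a standard way to separate growth from decay \cite{Coppel}. The asymptotic solutions in \S\ref{S:L+} are Levinson's \cite{Levinson}, normalized as in \cite{BJ}. Expanding an energy about a known positive solution is a familiar device in Ginzburg--Landau theory \cite{LM}. Our fronts solve a stationary coupled Gross--Pitaevskii system, for which minimization and the second variation were applied to domain walls in \cite{ABCP}. For two components, the role of the sign of the coupling was found by formal perturbation theory in \cite{MMPJ}. Beck and Jaquette also point out that one could perturb from the uncoupled system, but that this would give no explicit range of validity. The estimates in \S\ref{S:fronts} supply such a range.

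In \S\ref{S:L+} we prove the criterion for $L_+$. In \S\ref{S:fronts}, which is independent of \S\ref{S:L+}, we construct the fronts and count their eigenvalues. Two open questions are mentioned in \S\ref{S:future}.

\section{Choosing $L_+$}\label{S:L+}

We first introduce the constants that enter the criterion. With $U=(u,Du')$, the equation $\cL u=0$ reads
\begin{equation}\label{E:sys}
U'=[\cA+\cA_+(x)]U,\qquad
\cA=\begin{pmatrix}0&D^{-1}\\-\cM_+&0\end{pmatrix},\qquad
\cA_+(x)=\begin{pmatrix}0&0\\ \cM_+-\cM(x)&0\end{pmatrix}.
\end{equation}
Let $z_1,\dots,z_n$ be orthonormal eigenvectors of $D^{-1/2}\cM_+D^{-1/2}$, with eigenvalues $-\nu_j^2$, where $\nu_1\ge\dots\ge\nu_n>0$. The eigenvectors of $\cA$ for $\nu_j$ and $-\nu_j$ are
\[
V_j^u=\frac1{\sqrt{2\nu_j}}\begin{pmatrix}D^{-1/2}z_j\\ \nu_jD^{1/2}z_j\end{pmatrix},\qquad
V_j^s=\frac1{\sqrt{2\nu_j}}\begin{pmatrix}D^{-1/2}z_j\\ -\nu_jD^{1/2}z_j\end{pmatrix}.
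\]
Fix $L_+\ge0$ and any $2n$ solutions of \eqref{E:sys} of the form
\begin{equation}\label{E:basis}
\tilde V_j^u=e^{\nu_jx}(V_j^u+W_j^u(x)),\quad
\tilde V_j^s=e^{-\nu_jx}(V_j^s+W_j^s(x)),\quad
\sup_{x\ge L_+}|W_j^{u,s}(x)|\le\epsilon_0 .
\end{equation}
Lemma~\ref{L:levinson} constructs such solutions, with the value of $\epsilon_0$ used in \cite{BJ}. Set
\[
\kappa=\epsilon_0\left(\sqrt{2n\nu_1d_{max}}+\sqrt{\frac{2n}{\nu_nd_{min}}}\right),
\]
and suppose that $\kappa<1$. By Lemma~\ref{L:cone}, the solutions \eqref{E:basis} then form a basis.

Let $\cK\subset\cE$ consist of the solutions for which $(u,u')\to0$ at $+\infty$ as well. Write $\cE=\cK\oplus\cG$ and choose a basis $u_1,\dots,u_m$ of $\cG$. (In \cite{BJ}, $\cK$ is spanned by the derivative of the wave and $m=n-1$.) Define $n\times m$ matrices $\tilde\Gamma,\tilde B$ and a constant $\epsilon_b$ by
\[
(u_k,Du_k')=\sum_{j=1}^n\big(\tilde\Gamma_{jk}\tilde V^u_j+\tilde B_{jk}\tilde V^s_j\big),\qquad
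\epsilon_b=\frac{e^{-2\nu_nL_+}\|\tilde B\|}{\sqrt{\mu^*}},\qquad \mu^*=\min\sigma(\tilde\Gamma^T\tilde\Gamma).
\]
We will see that $\mu^*>0$. If $m=0$, take $\epsilon_b=0$.

\begin{Theorem}\label{T:main}
Assume Hypothesis~\ref{H}. If
\begin{equation}\label{E:crit}
(1+\kappa)(1+\epsilon_b)<2,
\end{equation}
then $\mathbb{E}^u_-(x)\cap\cD=\{0\}$ for every $x\ge L_+$.
\end{Theorem}

This contains \cite[Theorem 2]{BJ}, which reaches the same conclusion from the inequality
\begin{multline*}
2\epsilon_0(C_Q+C_P)+\epsilon_0^2(C_Q^2+C_P^2)+\epsilon_b^2+2\epsilon_b(1+\epsilon_0C_P)\\
+(1+\epsilon_0C_Q)^2\frac{C_{M_1}}{1-C_{M_1}}+(1+\epsilon_0C_P+\epsilon_b)^2\frac{C_{M_2}}{1-C_{M_2}}<1 .
\end{multline*}
There $\epsilon_0C_Q=\kappa+2n\epsilon_0^2$, and the standing assumptions of \cite[Proposition 2.9]{BJ} give $C_P\ge0$ and $0\le C_{M_1},C_{M_2}<1$. All terms are therefore nonnegative, so $2\kappa+2\epsilon_b<1$. Hence $(1+\kappa)(1+\epsilon_b)<25/16$, and \eqref{E:crit} holds.

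\subsection{A sign condition}

For a solution $u$ of $\cL u=0$, put $h_u(x)=\langle u(x),Du'(x)\rangle$.

\begin{Lemma}\label{L:sign}
Suppose that $h_\phi(x)<0$ for all nonzero $\phi\in\cK$ and $h_g(x)>0$ for all nonzero $g\in\cG$. Then $x$ is not conjugate.
\end{Lemma}

\begin{proof}
Let $u=g-\phi\in\cE$ vanish at $x$, with $g\in\cG$ and $\phi\in\cK$. The Wronskian $\langle\phi,Dg'\rangle-\langle g,D\phi'\rangle$ is constant because $D$ and $\cM$ are symmetric, and it tends to zero at $-\infty$. Since $g(x)=\phi(x)$, its vanishing at $x$ says that $h_g(x)=h_\phi(x)$. This forces $g=\phi=0$.
\end{proof}

\subsection{Verifying the signs}

\begin{Lemma}\label{L:cone}
Let $U=(u,Du')=\sum_j(\tilde\gamma_j\tilde V_j^u+\tilde\beta_j\tilde V_j^s)$. For $x\ge L_+$ put $\gamma_j=e^{\nu_jx}\tilde\gamma_j$ and $\beta_j=e^{-\nu_jx}\tilde\beta_j$.
\begin{enumerate}
\item[(i)] If $\big||\gamma|-|\beta|\big|>\kappa(|\gamma|+|\beta|)$, then $h_u(x)$ has the sign of $|\gamma|-|\beta|$.
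\item[(ii)] If $\kappa<1$, the solutions \eqref{E:basis} are independent, and $U\to0$ at $+\infty$ if and only if $\tilde\gamma=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $S$ be the matrix whose $j$th row is $\sqrt{2\nu_j}\,z_j^TD^{1/2}$, and use the coordinates
\[
p=Su(x),\qquad \hat p=2(S^T)^{-1}Du'(x).
\]
They send $V_j^u$ to $(e_j,e_j)$ and $V_j^s$ to $(e_j,-e_j)$. The terms $W_j^{u,s}$ contribute to $U(x)$ a vector of length at most $\epsilon_0\sqrt n(|\gamma|+|\beta|)$. Since $\|S\|\le\sqrt{2\nu_1d_{max}}$ and $2\|S^{-1}\|\le\sqrt{2/(\nu_nd_{min})}$, we get
\[
|p+\hat p-2\gamma|\le\kappa(|\gamma|+|\beta|),\qquad |p-\hat p-2\beta|\le\kappa(|\gamma|+|\beta|).
\]
Now (i) follows from $8h_u(x)=4\langle p,\hat p\rangle=|p+\hat p|^2-|p-\hat p|^2$. The same bounds give $|p+\hat p|+|p-\hat p|\ge2(1-\kappa)(|\gamma|+|\beta|)$. Thus $U=0$ implies $\tilde\gamma=\tilde\beta=0$, and $U$ is unbounded if $\tilde\gamma\ne0$. If $\tilde\gamma=0$, then $U$ decays by \eqref{E:basis}.
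\end{proof}

By (ii), $\tilde\Gamma c=0$ implies $\sum c_ku_k\in\cK\cap\cG=\{0\}$. Hence $\mu^*>0$, as claimed.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Fix $x\ge L_+$. A nonzero $\phi\in\cK$ has $\gamma=0$ and $\beta\ne0$, so $h_\phi(x)<0$ by Lemma~\ref{L:cone}. A nonzero $g=\sum c_ku_k\in\cG$ has
\[
|\gamma|\ge e^{\nu_nx}\sqrt{\mu^*}\,|c|>0,\qquad |\beta|\le e^{-\nu_nx}\|\tilde B\||c|\le\epsilon_b|\gamma| .
\]
Condition \eqref{E:crit} says that $1-\epsilon_b>\kappa(1+\epsilon_b)$, so $h_g(x)>0$ by Lemma~\ref{L:cone}. Now apply Lemma~\ref{L:sign}.
\end{proof}

For completeness we recall the construction of \eqref{E:basis}. For an eigenvalue $\nu$ of $\cA$, let $P$ be the spectral projection onto the eigenvalues less than $\nu$. Let $K_+$ bound $\|e^{(\cA-\nu)\tau}P\|$ and $\|e^{-(\cA-\nu)\tau}(I-P)\|$ for all $\tau\ge0$ and all such $\nu$. The condition number of a matrix of eigenvectors of $\cA$ is one such bound.

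\begin{Lemma}\label{L:levinson}
If $\lambda_+:=K_+C_M\eta_M^{-1}e^{-\eta_ML_+}<1$, then there are solutions \eqref{E:basis} with $\epsilon_0=\frac{\lambda_+}{1-\lambda_+}\max_j|V_j^{u,s}|$.
\end{Lemma}

\begin{proof}
Let $\cA V=\nu V$. On bounded continuous functions on $[L_+,\infty)$, the operator
\[
(\cT W)(x)=\int_{L_+}^xe^{(\cA-\nu)(x-y)}P\cA_+(y)W(y)\rmd y-\int_x^\infty e^{(\cA-\nu)(x-y)}(I-P)\cA_+(y)W(y)\rmd y
\]
has norm at most $\lambda_+$. So $W=\sum_{k\ge1}\cT^kV$ is bounded by $\lambda_+|V|/(1-\lambda_+)$. Differentiating $W=\cT(V+W)$ shows that $e^{\nu x}(V+W)$ solves \eqref{E:sys}.
\end{proof}

\begin{Remark}
Lemma~\ref{L:sign} also gives a test that needs no asymptotic solutions. Suppose that $\cM(x)$ is negative definite for $x\ge L_+$. Then $h_u'=\langle u',Du'\rangle-\langle u,\cM u\rangle>0$ there for every nonzero solution $u$. For nonzero $\phi\in\cK$ we have $h_\phi\to0$, and so $h_\phi<0$ on $[L_+,\infty)$. Consequently $[L_+,\infty)$ contains no conjugate point if the single matrix $\big(\langle u_k(L_+),Du_l'(L_+)\rangle\big)_{k,l}$ is positive definite.
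\end{Remark}

\section{Stable and Unstable Fronts in Coupled Bistable Equations}\label{S:fronts}

Let $C$ be a real symmetric $n\times n$ matrix and consider
\begin{equation}\label{E:pde}
\partial_tu_i=\partial_x^2u_i+\big(u_i-\tfrac12\big)\sum_{j=1}^nC_{ij}u_j(1-u_j),\qquad i=1,\dots,n .
\end{equation}
Call a pair $\{i,j\}$ with $i\ne j$ an \emph{edge} if $C_{ij}\ne0$, and give it the sign of $C_{ij}$. Write $\one=(1,\dots,1)^T$. Eigenvalues are counted with multiplicity.

\begin{Theorem}\label{T:fronts}
Suppose that the edges form a tree on $\{1,\dots,n\}$, and that $k$ of them are positive. Suppose that for some $b>0$ the matrix $R=b^{-1}C-I$ satisfies
\begin{equation}\label{E:small}
\max_i\sum_j|R_{ij}|\le\frac1{16},\qquad |R\one|\le\frac1{10}.
\end{equation}
Then \eqref{E:pde} has a standing wave $\varphi$ with $\varphi(-\infty)=0$ and $\varphi(+\infty)=\one$ whose linearization has exactly $k$ positive eigenvalues. Moreover, zero is a simple eigenvalue and the essential spectrum is negative.
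\end{Theorem}

The system of \cite[Theorem 5]{BJ} is \eqref{E:pde} with
\[
C=\begin{pmatrix}1&c_{12}&0\\c_{12}&.98&c_{23}\\0&c_{23}&.96\end{pmatrix},\qquad c_{12}=\pm.04,\qquad c_{23}=\pm.02 .
\]
For $b=.98$, the absolute row sums of $R$ are $\frac3{49},\frac3{49},\frac2{49}$. Since $\frac3{49}<\frac1{16}$ and $|R\one|^2\le\frac{22}{2401}<\frac1{100}$, condition \eqref{E:small} holds. We thus obtain fronts from $(0,0,0)$ to $(1,1,1)$ with no positive eigenvalue for the signs $(-,-)$, exactly one for $(+,-)$ and $(-,+)$, and exactly two for $(+,+)$. This is the full statement of that theorem.

From now on, products of vectors are taken componentwise. Put $A=I+R$, $v=2u-\one$ and $y=x\sqrt{b/8}$, and let primes denote derivatives in $y$. Standing waves are solutions of
\begin{equation}\label{E:ode}
v''+2v\,(Aq)=0,\qquad q=\one-v^2,
\end{equation}
and the linearization of \eqref{E:pde} about such a solution is $-\frac b8H$, where
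\[
H\xi=-\xi''-2(Aq)\,\xi+4v\,A(v\xi).
\]
By \eqref{E:small} we have $\|R\|\le\frac1{16}$, and hence $A\ge\frac{15}{16}I$.

\subsection{Constructing the front}

In this subsection, integrals and norms are taken over $(0,\infty)$, and $\|\cdot\|$ is the $L^2$ norm for functions.

\begin{Lemma}\label{L:jacobi}
Let $V$ be bounded, and let $\psi>0$ solve $-\psi''=V\psi$ on $(0,\infty)$. Then $\int\zeta'^2\ge\int V\zeta^2$ for all $\zeta\in H^1_0(0,\infty)$.
\end{Lemma}

\begin{proof}
For $\zeta\in C_c^\infty(0,\infty)$, integration by parts gives $\int(\zeta'^2-V\zeta^2)=\int\psi^2[(\zeta/\psi)']^2$. Such functions are dense.
\end{proof}

Let $s=\tanh y$, so that $s'=1-s^2$ and $s''=-2ss'$. Substituting $s$ as the variable of integration gives $\|s'\|^2=\frac23$ and $\|ss'\|^2=\frac2{15}$. We apply Lemma~\ref{L:jacobi} to $\psi=s$, with $V=2s'$, and to $\psi=\sinh y/\cosh^2y$, with $V=6s'-1$. This yields
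\begin{equation}\label{E:hardy}
2\int s'|w|^2\le\|w'\|^2,\qquad 6\int s'|w|^2\le\|w\|^2_{H^1}:=\|w'\|^2+\|w\|^2,\qquad w\in H^1_0 .
\end{equation}

\begin{Proposition}\label{P:exist}
Equation \eqref{E:ode} has an odd solution $v$ on $\R$ such that $v_i>0$ on $(0,\infty)$ and $v_i'(0)>0$ for all $i$, and $\|v-s\one\|_{H^1}^2\le\frac1{15}$.
\end{Proposition}

\begin{proof}
We minimize $E(v)=\int\big(|v'|^2+q^TAq\big)$ over $v=s\one+w$ with $w\in H^1_0$. Replacing each $v_i$ by $|v_i|$ preserves this class and the value of $E$. So it suffices to consider $v$ with nonnegative components and $E(v)\le E(s\one)$.

Put $\delta=v^2-s^2\one=2sw+w^2$, so that $q=s'\one-\delta$. Expanding, and using $\int s'w_i'=2\int ss'w_i$, we find
\[
E(v)-E(s\one)=F+\int\delta^TR\delta-2\int s'\delta^TR\one,\qquad
F:=\|w'\|^2-2\int s'|w|^2+\|\delta\|^2 .
\]
The first inequality in \eqref{E:hardy} gives $\|\delta\|^2\le F$. Hence $E(v)\le E(s\one)$ and \eqref{E:small} imply
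\[
F\le\tfrac1{16}F+\tfrac15\sqrt{\tfrac23F},\qquad\text{so}\qquad F\le\tfrac23\big(\tfrac{16}{75}\big)^2<\tfrac1{30}.
\]
Since $v_i\ge0$, we have $\delta_i^2=(v_i+s)^2w_i^2\ge(1-s')w_i^2$. The second inequality in \eqref{E:hardy} now gives
\[
F\ge\|w\|_{H^1}^2-3\int s'|w|^2\ge\tfrac12\|w\|_{H^1}^2,\qquad\text{so}\qquad\|w\|_{H^1}^2\le\tfrac1{15}.
\]

Along a subsequence of a minimizing sequence of this kind, $w$ therefore converges weakly in $H^1_0$ and locally uniformly. As $q^TAq\ge0$, weak lower semicontinuity and Fatou's lemma show that the limit is a minimizer. It obeys the same bound and solves the Euler--Lagrange equation \eqref{E:ode}. Each $v_i\ge0$ is a nontrivial solution of the linear equation $-v_i''=2(Aq)_iv_i$, so its zeros are simple. Thus $v_i>0$ on $(0,\infty)$ and $v_i'(0)>0$. The odd extension solves \eqref{E:ode} on $\R$.
\end{proof}

The only quantitative fact about the front that we need is that the functions $a_i:=v_iv_i'$ overlap substantially.

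\begin{Lemma}\label{L:overlap}
For $i\ne j$ we have $0<\|a_i\|^2+\|a_j\|^2\le14\langle a_i,a_j\rangle$.
\end{Lemma}

\begin{proof}
Let $w=v-s\one$, $a=ss'$ and $d_i=a_i-a=v_iw_i'+s'w_i$. Since $w_i$ vanishes at $0$ and at $\infty$, we have $w_i^2\le\int|w_iw_i'|\le\frac1{30}$, and so $|w_i|\le\frac15$. Together with $s^2+s'^2\le1$, this gives $v_i^2+s'^2\le(\frac65)^2$. By the Cauchy--Schwarz inequality,
\[
\|d_i\|^2+\|d_j\|^2\le\big(\tfrac65\big)^2\|w\|^2_{H^1}\le\tfrac{12}{125}<\tfrac1{10}.
\]
The identity $2a_ia_j=(a_i+a_j-a)^2+a^2-d_i^2-d_j^2$ now shows that $\langle a_i,a_j\rangle\ge\frac12(\frac2{15}-\frac1{10})=\frac1{60}$. Hence $\|a_i-a_j\|^2=\|d_i-d_j\|^2\le\frac15\le12\langle a_i,a_j\rangle$, which is the claim.
\end{proof}

\subsection{Counting the eigenvalues}

Norms and inner products are now those of $L^2(\R)$. Lemma~\ref{L:overlap} remains true because each $a_i$ is odd.

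\begin{proof}[Proof of Theorem~\ref{T:fronts}]
Take $v$ from Proposition~\ref{P:exist} and let $\varphi=(\one+v)/2$. Since $v\to\pm\one$ at $\pm\infty$, this wave has the required limits. The potential of the self-adjoint operator $H$ tends to $4A$ at both ends. By Weyl's theorem \cite[\S XIII.4]{RS}, its essential spectrum is $[4\min\sigma(A),\infty)\subset(0,\infty)$. Equation \eqref{E:ode} gives $v'\in H^2$ and $Hv'=0$. We must show that $H$ has exactly $k$ negative eigenvalues and that its kernel is $\R v'$.

Let $Q$ be the quadratic form of $H$ on $H^1(\R,\R^n)$. Each $\xi\in H^1$ splits uniquely as
\[
\xi=tv'+\zeta,\qquad t_i=\xi_i(0)/v_i'(0),\qquad \zeta(0)=0 .
\]
Lemma~\ref{L:jacobi}, applied on each half line with $\psi=|v_i|$ and $V=2(Aq)_i$, gives
\begin{equation}\label{E:Qzeta}
Q(\zeta)\ge4\langle v\zeta,A(v\zeta)\rangle\ge\tfrac{15}4\|v\zeta\|^2 .
\end{equation}
Subtracting $t_i(Hv')_i=0$ from the $i$th component of $H(tv')$, we obtain
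\[
H(tv')=4vr,\qquad r_i=\sum_{j\ne i}A_{ij}(t_j-t_i)a_j .
\]
Consequently
\begin{equation}\label{E:Qt}
Q(tv')=-4\sum_{i<j}A_{ij}(t_i-t_j)^2\langle a_i,a_j\rangle,\qquad
Q(\xi)=Q(tv')+8\langle r,v\zeta\rangle+Q(\zeta).
\end{equation}
Define $N(t)=\sum_{i<j}|A_{ij}|(t_i-t_j)^2\langle a_i,a_j\rangle$. By Lemma~\ref{L:overlap}, and because a tree is connected, $N(t)>0$ unless $t\in\R\one$.

\medskip\noindent\textbf{Lower bound.}
Consider the vectors $t$ with $t_i=t_j$ on every negative edge. Deleting the $k$ positive edges cuts the tree into $k+1$ pieces, so these vectors form a space of dimension $k+1$. On it $Q(tv')=-4N(t)$, which is negative unless $t\in\R\one$. Thus $Q$ is negative definite on a subspace of dimension $k$. By the min-max principle \cite[\S XIII.1]{RS}, $H$ has at least $k$ negative eigenvalues.

\medskip\noindent\textbf{Upper bound.}
Let $X$ consist of all $\xi\in H^1$ with $t_i=t_j$ on every positive edge. It has codimension at most $k$, and on it $Q(tv')=4N(t)$. The Cauchy--Schwarz inequality, \eqref{E:small} and Lemma~\ref{L:overlap} give
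\[
\|r\|^2\le\tfrac1{16}\sum_{i<j}|A_{ij}|(t_i-t_j)^2\big(\|a_i\|^2+\|a_j\|^2\big)\le\tfrac78N(t),
\]
and therefore
\[
2|\langle r,v\zeta\rangle|\le\tfrac87\|r\|^2+\tfrac78\|v\zeta\|^2\le N(t)+\tfrac78\|v\zeta\|^2 .
\]
Combining this with \eqref{E:Qzeta} and \eqref{E:Qt}, we find $Q(\xi)\ge\frac14\|v\zeta\|^2$ on $X$. If $\xi\in X$ and $Q(\xi)\le0$, it follows that $\zeta=0$, then that $N(t)=0$, and hence that $\xi\in\R v'$.

Let $Y$ be the span of the eigenfunctions of $H$ with nonpositive eigenvalues. Since $Q\le0$ on $Y$, we have $Y\cap X\subset\R v'$, and so $\dim Y\le k+1$. But $Y$ contains $v'$ and at least $k$ independent eigenfunctions with negative eigenvalues. Hence there are exactly $k$ negative eigenvalues, and the kernel is $\R v'$.
\end{proof}

\section{Future Directions}\label{S:future}

Lemma~\ref{L:sign} uses only the vanishing of a Wronskian and the signs of a quadratic form. It is natural to ask whether a similar form would shorten the choice of $L_+$ for fourth-order problems such as that of \cite{BJP}, where the spatial eigenvalues are complex.

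The argument of \S\ref{S:fronts} depends on the structure of \eqref{E:pde}, and it does not replace validated numerics for general systems. Within that family, the tree assumption is what allows the differences $t_i-t_j$ along edges to be chosen independently. When there are cycles, the sizes of the couplings should matter as well as their signs, and it would be interesting to know when the first formula in \eqref{E:Qt} still determines the count.

\end{document}
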